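# Counting fullerenes by summing over partitions of twelve

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Kat's exact formula for the number of fullerenes, including its oriented part, and of his theorem on typical achiral symmetry. The proof classifies neither the finite-order symmetries of Thurston's lattice nor the complements of its root sublattices. One mass computation evaluates every term.

## 1. Introduction

A fullerene is a 3-connected cubic planar graph with faces of size 5 and 6. As in [ES2, K], we identify it with its dual, a sphere triangulation with all degrees 5 or 6. Let $B_m$ count oriented fullerenes on $2m$ vertices, and let $a_m$ count the achiral ones. The number of isomorphism classes is $\operatorname{iso}(2m)=(B_m+a_m)/2$.

**Previous results.** Thurston [T] parametrized such triangulations by lattice vectors. Engel and Smillie [ES2] found a 45-term formula for $B_m$, using modularity and a computer census. Kat [K, Theorem 1.1] derived it analytically and found a 181-term formula for $a_m$. His proof, the only one I know, occupies four papers. The first classifies eleven antiunitary symmetry classes, and three companions evaluate the resulting masses.

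**What is new.** The counts are known. The proof and the closed form in Theorem 1 are new. There are three simplifications.

1. We divide by the rotational part of a symmetry. Only the identity and involutions remain.
2. We sum over all complements and gluings at once. Locally, this sum is a probability for a random Gram matrix.
3. We apply the mass formula to the definite complement of the period vector. No class-number-one statement is needed, and binary and ternary strata need no separate theory.

I take from [K] the counting of marked symmetries, the use of isotropic subspaces modulo 3, and Möbius inversion over collisions. Quotients by rotations appear in [ES2]. Removing roots by means of Siegel's formula goes back to King [Ki]. Our 2-adic probabilities amount to a special case of the local factors in [CS]. No result of [K] or its companions is used.

## 2. The formula

Write $(a)_x=\prod_{1\le i\le x}(1-a^{-i})$ and
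$$E_j[\psi,\psi'](m)=\sum_{e\mid m}\psi(m/e)\psi'(e)e^j .$$
Let $H_k$ be Cohen's class numbers [C], with $H_1$ the Hurwitz numbers. Let $I_a$ be the indicator of $\{ai^2:i\ge1\}$. These functions vanish off the positive integers.

### 2.1 Types

| complex block | 2 | 3 | 4 | 5 |
|---|---|---|---|---|
| weight | −1/6 | 1/24 | −7/324 | 1729/155520 |
| $s,t,\tau$ | 0,1,1 | 0,0,0 | 0,1,−1 | 0,0,0 |

| real block | 2⁺ | 2⁻ | 3 | 4⁺ | 4⁻ | 5 | 22 | 33 | 44 | 55 |
|---|---|---|---|---|---|---|---|---|---|---|
| weight | −1/2 | −1/2 | 1/2 | −1/6 | −1/6 | 23/48 | −1/12 | 1/48 | −7/648 | 1729/311040 |
| $s,t,\tau$ | 1,0,0 | 0,1,1 | 0,0,0 | 1,0,0 | 0,1,−1 | 0,0,0 | 1,1,−1 | 0,0,0 | 1,1,1 | 0,0,0 |

The digits of a block are its *parts*. A complex or real *type* $\lambda$ is a multiset of such blocks whose parts sum to at most 12. Pad it with 1's to a partition of 12, and define:

- $n$, the number of parts minus 2, and $d$, the number of parts equal to 3;
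- $s,t,\tau$, by summing over the blocks;
- $\delta=1$ if the real block 3 occurs, and $\delta=0$ otherwise;
- $w_\lambda=\prod(\text{weight})^i/i!$, where $i$ is the multiplicity of a block.

Two kinds of type are *exceptional* and are modified.

**(a)** All parts are even, and there are $\ell$ blocks. Multiply $w_\lambda$ by $2^{\ell-1}$. For a complex type, lower $t$ by 2. Replace a real type by up to two copies: one with $s$ lowered by 2, if it has no block 2⁻ or 4⁻, and one with $t$ lowered by 2, if it has no block 2⁺ or 4⁺.

**(b)** The parts are 3,3,3,3. Set $d=2$. For a complex type, multiply $w_\lambda$ by 27. For a real type, multiply it by 3 for each block 33, and let $\delta=1$ exactly when the block 3 occurs twice.

Finally put $g=(n-s-t)/2$.

A *1-type* is a type. For $\nu=2,3,5,6$ put $\kappa=3,4,5,5$ respectively. A *$\nu$-type* is a type with two distinguished parts of size at least $\kappa$, its *poles*. They form an ordered pair of complex blocks $j,j'$, or one real block $jj$. The poles are omitted from the product defining $w_\lambda$. They contribute $u_ju_{j'}/2$ or $u_j/2$ instead, where
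$$(u_\kappa,\dots,u_5)=(\tfrac13,-\tfrac16,\tfrac7{72}),\quad(\tfrac12,-\tfrac16),\quad(1)\qquad\text{for }\kappa=3,4,5 .$$
Rules (a) and (b) apply to all blocks, including the poles.

### 2.2 The function of a type

Let $\rho=n$ for a real type and $\rho=2n$ for a complex one. Put $k=\lfloor\rho/2\rfloor$.

For a real type put $\Delta=2^d3^t$, with squarefree part $\Delta_0$. Put $f=n-d$, $\beta=10-n-2\tau$ and $\beta'=10-n+2\tau$. Let $\omega=2^{-f}$ for even $f$, and $\omega=0$ otherwise. Define
$$b^o_j(x)=\tfrac14\bigl(1+2^{1-j/2}\cos\tfrac{\pi x}4\bigr),\qquad b^e_j(x)=\tfrac12\bigl(1+2^{-j/2}\cos\tfrac{\pi x}4\bigr)\mathbf 1_{4\mid x}.$$

| | $P^o$ | $P^e$ |
|---|---|---|
| $\delta=0$ | $(1-\omega)\,b^o_f(\beta)/2$ | $\omega\, b^e_f(\beta)\,b^e_d(\beta')$ |
| $\delta=1$ | $(1-\omega)/8$ | $\omega\, b^o_d(\beta')/2$ |
| even version | $0$ | $2^{-n}b^e_f(\beta)$ |

The *even version* admits only the blocks 22, 33, 44, 55. Put $P=P^o+P^e$, $\varepsilon=P^e/P$ (irrelevant if $P=0$), and
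$$C=\frac{4P\cdot3^{\binom{g+s}2}}{\Delta\,(4)_{f/2}\,(3)_g}\prod_{0<j<k}|\zeta(1-2j)|(1-4^{-j})(1-9^{-j}).$$

**Even $\rho$.** Let $\chi=\chi_2\chi_3$ be the primitive quadratic character attached to $(-1)^{k-1}\Delta$ (real) or $(-3)^n$ (complex), split into its 2-part and 3-part. The monomial $X_2^aX_3^bR_2^iR_3^j$ denotes the function
$$\psi(2)^a\psi(3)^b\,E_{k-1}[\psi,\chi_2^i\chi_3^j](m/2^a3^b),\qquad \psi=\chi_2^{1-i}\chi_3^{1-j}.$$
Put $z_2=\chi_3(2)2^{1-k}$, $z_3=\chi_2(3)3^{1-k}$, $y=(-1)^{\lfloor\tau/2\rfloor}3^{\lfloor t/2\rfloor}$, and
$$O_3=1-X_3+y(X_3-z_3/3)\quad(t\text{ even}),\qquad O_3=1+yz_3R_3\quad(t\text{ odd}).$$

For a complex type put $O_2=1-X_2+(-2)^d\bigl(X_2-(-2)^{-n}\bigr)$ and
$$Z_\lambda=J_n\,(2^d3^{\lceil t/2\rceil})^{n-1}\frac{(-2)_{n-1}(9)_{(n-1)/2}}{(-2)_{n-d}(9)_g}\,O_2O_3 .$$
Here $J_n=\min(n,2)\prod_{0<j<n}\frac12|L(1-j,\chi_{-3}^j)|$, with $L=\zeta$ for even $j$.

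For a real type put $Y=(-1)^{\lfloor\beta'/4\rfloor}2^{\lfloor d/2\rfloor}$ and $Z_\lambda=\min(k,2)\,\Delta^kC\,O_2O_3$, where
$$O_2=(1+\varepsilon(-1)^m)(1-X_2)+Y\cdot\begin{cases}X_2^{1+\delta}(2X_2/z_2-1)&\chi_2=1,\\ z_2X_2^\delta R_2&\chi_2=\chi_{-4},\\ z_2^2R_2&\chi_2=\chi_{\pm8}.\end{cases}$$

**Odd $\rho$.** For $n=1$ put $Z_\lambda=2\Delta C\,I_\Delta$.

For $n\ge3$ we use operators on functions of $q$. Let $[a]$ replace $q$ by $aq$, and put $T_p=p^{1-2k}([p^2]-1)$. Let $\xi(q)=1$ if $(-1)^kq\equiv0,1\pmod4$, and $\xi(q)=-1$ otherwise. With bars denoting residues in $\{0,1\}$ modulo 2, put
$$\eta=(-1)^{\lfloor\tau/2\rfloor+t(k+d)},\qquad y=\eta\,3^{\lfloor t/2\rfloor+k\bar t},\qquad Y=(-1)^{\lfloor k/2\rfloor}\eta\,2^{\lfloor d/2\rfloor-k(1-\bar d)},$$
$$O_3=(1-y)T_3+y(1-9^{-k}),\qquad O_2=\bigl(1-Y+(\varepsilon-\delta Y)\xi\bigr)T_2+2Y(1-4^{-k}),$$
$$Z_\lambda(m)=2^k\Delta(\Delta/\Delta_0)^{k-1/2}C\,\bigl(O_2O_3|H_k|\bigr)(\Delta_0m).$$

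**Poles.** For a $\nu$-type put $Z^*_\lambda=Z_\lambda+rZ_\lambda^{(\nu)}$. At the argument $m/\nu$, the multiplier $r$ is given below. It is zero in all other cases.

| | both poles $=\kappa$, not exceptional | both poles $=\kappa$, exceptional | exactly one pole $=\kappa$ |
|---|---|---|---|
| complex, $\nu=2$, $m\equiv0,1\ (2)$ | 9, 6 | 3, 0 | 0, 3 |
| complex, $\nu=3$, $m\equiv0,1,2\ (3)$ | 0, 4, 4 | 0, 2, 0 | 0, 0, 2 |
| real, $\nu=2$, $m\equiv2\ (4)$ | 6 | 2 | |
| real, $\nu=3$, $m\equiv1\ (3)$ | 2 | 2, if $s$ was lowered | |

The function $Z^{(p)}_\lambda$ is $Z_\lambda$ with $O_p$ replaced by $1-X_p$ (even $\rho$) or $T_p$ (odd $\rho$). It is extended to fractions by $Z^{(p)}_\lambda(x)=p^{2-\rho}Z^{(p)}_\lambda(p^2x)$. For $\rho=1$, read $Z_\lambda^{(3)}(m/3)=I_1(m)$.

### 2.3 Results

**Theorem 1.** For every $m\ge1$, with $\nu$ running over $1,2,3,5,6$,
$$B_m=\sum_\nu\frac{\varphi(\nu)}\nu\sum_{\text{complex }\nu\text{-types}}w_\lambda Z^*_\lambda(m/\nu),\qquad a_m=\sum_\nu\frac{\varphi(2\nu)}\nu\sum_{\text{real }\nu\text{-types}}w_\lambda Z^*_\lambda(m/\nu).$$
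The real sums for $\nu=2,6$ use the even version. Collecting terms gives the 45-term and 181-term expressions of [K, Appendix A].

**Theorem 2** ([K, Theorem 1.2]). The achiral proportion is $\asymp m^{-5}$, both at each size and cumulatively. Only $O(m^2)$ achiral classes have a nontrivial rotation. Every other achiral class has a unique reversing symmetry, an involution. It is a reflection or is fixed-point-free, with limiting cumulative proportions $527/529$ and $2/529$.

## 3. From fullerenes to lattices

The *mass* of a collection of objects is $\sum1/|\mathrm{Aut}|$ over its isomorphism classes. Isomorphisms preserve orientation, or are linear.

### 3.1 Published input

Let $\mathcal E=\mathbb Z[\zeta_6]$ and $\theta=\sqrt{-3}$. Hermitian lattices have a form $h$ with values in $\theta^{-1}\mathcal E$. Put $Q(v)=h(v,v)$ and $L^\#=\{x:h(x,L)\subset\theta^{-1}\mathcal E\}$. A *root* has $Q=-1$.

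Let $L_j$ be spanned by a chain of $j$ roots. For $j=1,2,3,4$ we use the following facts [A].

- The underlying root lattices are $A_2,D_4,E_6,E_8$.
- The groups $L_j^\#/L_j$ have orders $3,4,3,1$, with $-Q\equiv\frac13,\frac12,\frac23$ on nonzero classes.
- The unitary groups have orders $6,72,1296,155520$.
- Their subgroups $W(L_j)$ generated by triflections have orders $3,24,648,155520$.

A *framed sphere* $S$ is an oriented flat sphere with cone angles $(6-\kappa_i)\pi/3$, where $1\le\kappa_i\le5$, and a parallel field $\Xi$ of unit triangular lattices. Remove small discs about the cone points to get $S^\circ$. Mark $\kappa_i$ points in the $i$th disc, and extend $\Xi$ with monodromy $\zeta_6$ about each of these twelve points. Let $\Lambda_S$ be the first cohomology of their complement with coefficients in $\Xi$. Restriction gives the exact sequence
$$0\to N_S\to\Lambda_S\to H^1(S^\circ,\Xi)\to0,\tag{1}$$
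where $N_S=\bigoplus L_{\kappa_i-1}$ is spanned by arcs inside the discs. The period $v_S\in N_S^\perp\otimes\mathbb R$ lifts the class of the developing form $dz$.

**Thurston's theorem** ([T, Theorems 0.1, 4.1], [ES1, §§2–3], [AB, §5]). *There is a unique self-dual lattice $\Lambda$ of signature $(1,9)$, and $\Lambda_S\cong\Lambda$. The map $S\mapsto v_S$ is a bijection from framed spheres to $U(\Lambda)$-orbits of positive vectors in $\Lambda\otimes\mathbb R$. The area of $S$ is that of $2Q(v_S)$ unit triangles. The roots orthogonal to $v_S$ span $N_S$, and $\operatorname{Stab}(v_S)/W(N_S)=\operatorname{Aut}^+(S)$.*

Reversing the orientation of $S$ conjugates the $\mathcal E$-structure on $\Xi$, and hence on $\Lambda_S$. A reversing symmetry is an oriented isomorphism $\bar S\to S$. So the same theorem identifies reversing symmetries with antiunitary maps fixing $v_S$, modulo $W(N_S)$.

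### 3.2 Real structures

A *real structure* is an antiunitary involution $c$. A reversing involution $\sigma$ of $S$ induces one when the marked points are placed symmetrically.

**Lemma 3.** Pairs $(\Lambda,c)$ are equivalent to pairs $(F,K)$, where $F$ is a unimodular $\mathbb Z$-lattice of signature $(1,9)$ and $K\subset F/3F$ is Lagrangian. If $c$ is induced by $\sigma$, then $F$ is even exactly when $\sigma$ has no fixed point.

*Proof.* Put $F=\Lambda^c$, with the form $h$, and $\tilde K=\theta\Lambda^{-c}$. Then $3F\subset\tilde K\subset F$. Away from 3, Galois descent gives $\Lambda=\mathcal E\otimes F$. At 3, the eigenspaces give $\Lambda=F\oplus\theta^{-1}\tilde K$. So self-duality says that $F=F^*$ and, at 3, $\tilde K=3\tilde K^*$. The second condition means that $K=\tilde K/3F$ is Lagrangian. Conversely, $(F,K)$ gives the self-dual lattice $\mathcal EF+\theta^{-1}\tilde K$.

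A reflection preserves an arc joining two marked points. This gives a root $\alpha$ with $c\alpha=\pm\alpha$, so $F$ contains a vector of norm $-1$ or $-3$.

All free involutions of the marked sphere are topologically equivalent. They therefore give the same $c$ up to conjugacy and a unit scalar, and so the same parity of $F$. That parity is even. Indeed, an even $F$ exists, and a generic positive vector of $F\otimes\mathbb R$ yields an involution, which cannot be a reflection. ∎

### 3.3 Dividing by the rotation

The number $B_m$ is the mass of pairs $(T,\gamma)$, where $T$ is an oriented fullerene and $\gamma$ is an orientation-preserving symmetry. Likewise $a_m$ is the mass of pairs with $\gamma$ reversing. In both cases, a given $T$ has either no such $\gamma$ or exactly $|\operatorname{Aut}^+T|$ of them.

Let $H=\langle\gamma\rangle$ in the first case and $H=\langle\gamma^2\rangle$ in the second. Put $\nu=|H|$ and $S=T/H$. A rotation fixes face centres, edge midpoints or vertices, so $\nu\in\{1,2,3,5,6\}$. For $\nu>1$, the two branch points of $S$ have $\kappa_i=\kappa$, and all other cone points have $\kappa_i=1$. Thus $N_S\cong L_{\kappa-1}^2$; for $\nu=1$ take $\kappa=1$ and $L_0=0$.

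Conversely, take such an $S$. Its cyclic branched cover is a fullerene exactly when the affine holonomy of $S^\circ$ preserves a triangular tiling, that is, when the class of $dz$ is integral. By (1), this means
$$v_S\in\Lambda+N_S\otimes\mathbb R.\tag{2}$$

Automorphisms of $S$ lift to the normalizer of $H$. So the mass of pairs $(T,H)$ is $1/\nu$ times the mass of the spheres $S$. There are $\varphi(\nu)$ generators of $H$.

If $\gamma$ is reversing and $\nu>1$, then $\gamma$ has no fixed point, so it exchanges the branch points. In a coordinate $w=z^\nu$ it induces $\sigma(w)=\pm1/\bar w$. The lifts of $\sigma$ are $z\mapsto u/\bar z$ with $u^\nu=\pm1$, and we need $u^2$ to have order $\nu$. There are $\varphi(2\nu)$ such lifts, except that there are none when $\nu$ is even and $\sigma$ is a reflection.

The real structures lifting this $\sigma$ are the $|W|$ conjugates of the induced one by $W=W(L_{\kappa-1})$, acting on one summand.

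This gives the outer sums of Theorem 1. It remains to compute the following two quantities.

- **Complex case:** $|W|^2$ times the mass of pairs $(\Lambda,v)$ such that $Q(v)=m/\nu$, the roots orthogonal to $v$ span some $N_0\cong L_{\kappa-1}^2$, and (2) holds.
- **Real case:** $|W|$ times the mass of such triples $(\Lambda,c,v)$, where $c$ fixes $v$ and exchanges the summands of $N_0$, and $F$ is even if $\nu$ is even.

We treat $\nu=1$ in §§4–6 and add the poles in §7.

## 4. Inclusion–exclusion

A *flat* is the span of the roots orthogonal to some positive vector. In the real case we use only $c$-stable flats. Let $\mu$ be the Möbius function of their poset. Then $\sum_{N\perp v}\mu(0,N)$ equals 1 if no root is orthogonal to $v$, and 0 otherwise. By Thurston's theorem, each flat is $\bigoplus L_{\kappa_i-1}$ for a partition of 12.

**Blocks.** The form $\theta h$ makes $L_j/\theta L_j$ an alternating space over $\mathbb F_3$. Distinct root lines have distinct reductions. So the map from $U(L_j)$ to the isometry group of this space has scalar kernel of order 3, and it is onto by comparing orders.

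Classes of real structures on $L_j$ therefore correspond to classes of form-reversing involutions of the reduction, with the same centralizers. There is one class for $j=2,4$. There are two for $j=1,3$, distinguished by the sign on the radical. For $j=1,2,3,4$ the centralizers have orders $2,2,12,48$.

These are the blocks 2⁺, 2⁻, 3, 4⁺, 4⁻, 5. Their fixed lattices, with the form $-h$, are spanned by chains with norms alternately 1 and 3 and adjacent products $-1$. They are
$$\langle1\rangle,\quad\langle3\rangle,\quad\langle1,2\rangle,\quad\langle1\rangle^3,\quad\langle1\rangle\oplus A_2,\quad\langle1\rangle^4.\tag{3}$$
A block $jj$ is a pair of summands exchanged by $c$. Its fixed lattice is $A_2,D_4,E_6$ or $E_8$, and its automorphism group has order $2|U(L_{j-1})|$.

**Weights.** The 40 root lines of $L_4$ are the points of the symplectic space $\mathbb P^3(\mathbb F_3)$. An $L_2$ is a hyperbolic line, and an $L_3$ consists of the twelve other points orthogonal to a point. The fixed points of $c$ form two disjoint isotropic lines. Counting proper nonzero flats in this model gives:

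| inside | $L_1$ | $L_1^2$ | $L_2$ | $L_1L_2$ | $L_3$ | resulting $\mu$ |
|---|---|---|---|---|---|---|
| $L_2$ | 4 | | | | | 3 |
| $L_3$ | 12 | 12 | 9 | | | −28 |
| $L_4$ | 40 | 240 | 90 | 360 | 40 | 1729 |
| $(L_2,c)$ | 2 | | | | | 1 |
| $(L_3,c)$ | 4 | 3+1 | 3 | | | −2 |
| $(L_4,c)$ | 8 | 16+4 | 12 | 24 | 8 | 23 |

An entry $a+b$ means $a$ flats with both lines stable ($\mu=1$) and $b$ with the lines exchanged ($\mu=-1$).

Each weight in §2.1 is $\mu/|\mathrm{Aut}|$ for its block. Since $\mu$ is multiplicative over blocks, the unmodified $w_\lambda$ equals $\mu(0,N)/|\operatorname{Aut}N|$.

**Saturation.** By (1), the torsion of $\Lambda/N$ is
$$H^0(S^\circ,\Xi\otimes\mathbb Q/\mathbb Z)=\{x\in\mathbb C/\mathcal E:\zeta_6^{\kappa_i}x=x\text{ for all }i\}.$$
It has order 3 in case (a), order 4 in case (b), and is trivial otherwise. A nonzero invariant section is nonzero on every boundary circle. So in the exceptional cases the saturation $\bar N$ is given by a line in $N^\#/N$ with all coordinates nonzero.

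There are $2^{\ell-1}$, respectively 27, such lines for a complex type. Scalars on the summands permute them transitively, so all of them occur and none adds roots.

For a real type the line must be $c$-stable.

- In case (a), multiplication by $\theta$ makes it an eigenline in the radical of $N/\theta N$. There are $2^{\ell-1}$ for each permitted sign. Passing to $\bar N$ lowers the dimension, $s$ or $t$, of that eigenspace by 2.
- In case (b), it is spanned by a fixed vector. There is one choice for each block 3 and there are three for each block 33.

This proves rules (a) and (b). In every real case, $\bar N^c$ has discriminant group $(\mathbb Z/2)^d\times(\mathbb Z/3)^t$. Its 2-part has an element of nonintegral norm exactly when $\delta=1$. At 3, $\bar N$ is the orthogonal sum of a self-dual lattice and lines generated by vectors of unit norm, of which $s$ are fixed and $t$ are negated by $c$.

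The case $\nu=1$ of Theorem 1 now reduces to the following statement.

**Proposition 4.** $Z_\lambda(m)$ is the mass of the objects consisting of $\Lambda$, a primitive embedding $\bar N\to\Lambda$, and a vector $v\in\bar N^\perp$ with $Q(v)=m$. In the real case, $\Lambda$ also carries a real structure extending that of $\bar N$ and fixing $v$. The even version counts the objects with $F$ even.

## 5. The mass

In the real case, work with $\bar N^c\subset F$ in place of $\bar N\subset\Lambda$, and let $\#$ denote the ordinary dual. Let $M$ be the orthogonal complement, of rank $n$, and put $V=M\otimes\mathbb Q$.

By Witt's theorem, $V$ depends only on $\lambda$. The ambient space is split over every $\mathbb Q_p$, so $V_p$ is Witt equivalent to the flat with its sign changed.

Such a $V$ always exists. For complex types this is geometric. For real types we need the local anisotropic parts to have dimension at most $n$. This is automatic for $n\ge3$, and it holds at odd $p$ because $s+t\le n$. For $n\le2$, reciprocity then gives it at 2. (For $n=2$ it could fail only if $\Delta$ were a 2-adic square, hence a square.)

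Fix $V$, and let $G$ be $O(V)$ or $U(V)$. A *local structure* $x$ at $p$ is a self-dual ambient lattice containing the flat primitively, together with $K$ when relevant. A global structure is an arbitrary restricted family of local ones. Let $\alpha_p(x,m)$ be the density of $Q=m$ on its lattice $M$.

We use the Tamagawa numbers [W, Ch. IV]. They equal 2 for unitary groups in dimension at least 1, and 2 for special orthogonal groups of definite forms in dimension at least 2. They equal 1 for the trivial group.

Give each isometry group the gauge measure defined by the Gram map, using bases of $M$ and of the lattice of integral Gram matrices. For orthogonal groups, halve it at every place. This halves the Tamagawa volume.

If $V$ does not represent $m$, both sides of (4) below vanish. Otherwise $G(\mathbb Q)$ is transitive on the vectors of norm $m$, and the stabilizer $G_v$ is definite. Split the structures containing $v$ into adelic $G_v$-orbits, and unfold at each prime. The mass in Proposition 4 becomes
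$$\Omega(m)\prod_p\sum_x\frac{\alpha_p(x,m)}{\operatorname{vol}G_x},\tag{4}$$
where $x$ runs over the $G(\mathbb Q_p)$-orbits of local structures. The factor $\Omega$ is the Tamagawa volume of $G_v$ divided by $\operatorname{vol}G_v(\mathbb R)$. Computing the latter one column at a time gives
$$\Omega_{\rm real}=\min(n-1,2)\,\Delta^{n/2}m^{n/2-1}\prod_{0<j<n}\pi^{-j/2}\Gamma(j/2),$$
$$\Omega_{\rm complex}=\min(n,2)\,3^{\binom n2}(2^d3^{-g}m)^{n-1}\prod_{0<j<n}(j-1)!\Bigl(\frac{\sqrt3}{2\pi}\Bigr)^j .$$
Here $2^d3^{-g}=|\det M|$, and $3^{\binom n2}$ comes from the off-diagonal entries lying in $\theta^{-1}\mathcal E$. For real $n=1$, direct counting replaces (4) by $2\Delta I_\Delta(m)\prod_p\sum_x1/\operatorname{vol}G_x$.

**Lemma 5.** The sum $\sum_x1/\operatorname{vol}G_x$ has the following values.

| | $p\ge5$ | $p=3$ | $p=2$ |
|---|---|---|---|
| complex | $1/(\chi_{-3}(p)p)_n$ | $1/(9)_g$ | $1/(-2)_{n-d}$ |
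| real | $1/(p^2)_{(n-1)/2}$, divided by $1-\chi(p)p^{-k}$ if $n$ is even | $2\cdot3^{\binom{g+s}2-t}/(3)_g$ | $2^{1-d}P/(4)_{f/2}$ |

In the last entry, the structures with $M$ even account for the fraction $\varepsilon$.

*Proof.* Let $R$ be $\mathbb Z_p$ or $\mathcal E\otimes\mathbb Z_p$. Let $A$ be the local discriminant module of the flat. It has dimension $a=d$, $t$ or $0$ over the residue field. An ambient lattice is the same as a lattice $M\subset V_p$ with an anti-isometry $M^\#/M\cong A$.

Consider the bases of $M^\#$ whose first $a$ vectors map to a fixed basis of $A$ and whose other vectors map to zero. They have volume $\operatorname{vol}GL_{n-a}(R)$. Their Gram matrices lie in one fixed coset of the integral matrices. As $M$ varies, they fill exactly the subset on which the lower block $M_0$, of size $n-a$, is self-dual and the whole space is $V_p$. Integration along the Gram map gives
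$$\sum\frac1{\operatorname{vol}G_x}=\frac{\text{probability of this subset}}{\operatorname{vol}GL_{n-a}(R)}\cdot\begin{cases}1&\text{complex},\\2p^{-a}&\text{real},\end{cases}\tag{5}$$
before $K$ is chosen.

*Complex case.* The condition on $V_p$ is automatic, because self-dual local lattices are unique. The block $M_0$ reduces to an arbitrary, Hermitian or alternating matrix, according as $p$ is split, inert or 3. It is nondegenerate with probability $\prod(1-p^{-j})$, $\prod(1+(-p)^{-j})$ or $\prod_{j\text{ odd}}(1-3^{-j})$, the products running over $j\le n-a$. This gives the first row.

*Real case, $p$ odd.* The condition fixes the class of $M_0$ modulo $p$. So (5) equals $2p^{\binom{n-a}2-a}/|O(M_0/p)|$, which settles $p\ge5$.

At 3 we must also count the choices of $K$. Split off the self-dual part of $\bar N$. The $t$ negated lines give isotropic vectors that $K$ must contain. Passing to their perpendicular modulo themselves leaves a split space of dimension $2(g+s)$. In it, the $s$ fixed lines span a nondegenerate subspace $U$ with $U^\perp\cong M_0/3$. Primitivity says that $K\cap U=0$.

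Such a $K$ is the graph of an anti-isometry $J^\perp/J\to U$, for an isotropic $g$-space $J\subset U^\perp$. By Witt's theorem, their number is $|O(M_0/3)|/\bigl(|GL_g(\mathbb F_3)|\,3^{gs+\binom g2}\bigr)$. Multiplying gives the entry.

*Real case, $p=2$.* Completing the square turns the Gram matrix into $\frac12M_1\oplus M_0$. The two blocks are independent, and $M_1$ is uniform among the $d\times d$ symmetric matrices with a prescribed nondegenerate reduction. It is odd exactly when $\delta=1$.

The block $M_0$ is unimodular with probability $(2)_f/(4)_{f/2}$. Given this, it is even with probability $\omega$. The lattice $M$ is even exactly when $M_0$ is. It remains to impose the class of $V_2$.

Let $\beta(\cdot)\in\mathbb Z/8$ be the Weil index on the Witt group of $\mathbb Q_2$. For odd $u$ we have $\beta\langle u\rangle=\chi_{-4}(u)$ and $\beta\langle2u\rangle=u$. Put $\beta'(L)=\beta(2L)$. Given the rank and $d$, these two invariants determine the space.

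The fixed lattices of all blocks diagonalize rationally into $\langle1\rangle,\langle2\rangle,\langle3\rangle,\langle6\rangle$. These contribute $0,0,1,-1$ to $\tau$ modulo 4. Checking these four forms shows that $V$ has the invariants $\beta,\beta'$ of §2.2. So the condition is
$$\beta(M_0)+\beta'(M_1)=\beta,\qquad\beta'(M_0)+\beta(M_1)=\beta'.\tag{6}$$

For a unimodular $L$ of rank $j$, the mean of $i^{Q(x)}$ is $2^{-j/2}e^{\pi i\beta(L)/4}$. Changing diagonal entries by multiples of 2 replaces $Q$ modulo 4 by $Q+2(x,\cdot)$, with $x$ uniform. This changes $\beta(L)$ by $-2Q(x)$. By Fourier inversion modulo 4, $\beta(L)$ has distribution $b^o_j$ for odd $L$ and $b^e_j$ for even $L$, on the residues of the same parity as $j$.

For even $L$ we have $\beta'(L)=0$. For odd $L$, the value $\beta'(L)$ is $\beta(L)$ or $\beta(L)+4$ with equal probability. Indeed, adding 4 to a suitable diagonal entry exchanges the two.

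Thus (6) has the following probabilities, which give $P^o$ and $P^e$.

| | $M_1$ even | $M_1$ odd |
|---|---|---|
| $M_0$ odd | $b^o_f(\beta)/2$ | $1/8$ |
| $M_0$ even | $b^e_f(\beta)b^e_d(\beta')$ | $b^o_d(\beta')/2$ |

Finally, $F$ is even exactly when the flat is even, $M_0$ is even, and the diagonal of $M_1$ has prescribed values modulo 4. By (3), the flat is even only when all its blocks are pairs. The other two events have probability $2^{-f}2^{-d}$, and they imply the second equation of (6). This gives the even version. ∎

## 6. The densities

Write $e(x)=e^{2\pi ix}$, and let $\mathcal G(x)$ be the mean of $e(xQ)$ on $M$. Then
$$\alpha_p=\sum_{j\ge0}\ \sum_{a\in(\mathbb Z/p^j)^\times}e(-am/p^j)\,\mathcal G(a/p^j).$$

Let $\tau(\cdot)\in\mathbb Z/4$ be the 3-adic Witt invariant with $\tau\langle u\rangle=0$ and $\tau\langle3u\rangle=\chi_{-3}(u)$ for units $u$. Then $\tau(V)=\tau$. For complex types this uses $(L_1,-Q)\cong\langle1,3\rangle$ and $L_3\cong L_1^3$ over $\mathbb Q$. The classical Gauss sums, applied to Jordan blocks, give
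$$\begin{aligned}\mathcal G(a/3^j)&=3^{(t-j\rho)/2}\,i^{\tau(3^jaV)}&&(j\ge1),\\ \mathcal G(a/2^j)&=2^{(d-(j-1)n)/2}\,e\bigl(\beta(2^jaV)/8\bigr)&&(\text{real},\ j\ge2+\delta),\\ \mathcal G(a/2^j)&=(-2)^{d-jn}&&(\text{complex},\ j\ge1).\end{aligned}\tag{7}$$
In the real case, $\mathcal G(\pm1/4)=0$ when $\delta=1$. Also $\mathcal G(1/2)$ is 1 or 0 according as $M$ is even or odd.

So only one term depends on the local structure, and its average is $\varepsilon(-1)^m$. From now on $\alpha_p$ denotes the averaged density.

**Even $\rho$.** Scaling an even-dimensional space multiplies its Weil index by a Hilbert symbol with its discriminant. The first two phases in (7) are therefore
$$i^\tau\chi_3(a)\chi_2(3)^j\qquad\text{and}\qquad e(\beta'/8)\,\chi_2(a)\chi_3(2)^{j-1}.$$
For $p\ge5$ we have $\mathcal G(a/p^j)=\chi(p)^jp^{-jk}$. We compare with
$$E_{k-1}[\chi,1](m)=m^{k-1}\prod_p\sum_{p^i\mid m}(\chi(p)p^{1-k})^i .$$

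Suppose $\chi$ is unramified at $p$. Then $X_p^a$ keeps the terms $i\ge a$ of the factor at $p$, and
$$\sum_ae(-am/p^j)=p^j\mathbf 1_{p^j\mid m}-p^{j-1}\mathbf 1_{p^{j-1}\mid m}.$$
Summing over $j$ gives $O_p$ for $p=2,3$. For $p\ge5$ it gives the constant $1-\chi(p)p^{-k}$.

Suppose $\chi_p$ has conductor $p^l>1$, and write $m=p^bm'$ with $p\nmid m'$. Among the terms (7), only $j=b+l$ survives. For it,
$$\sum_a\chi_p(a)e(-am/p^j)=p^b\chi_p(-m')\sqrt{\chi_p(-1)p^l}.$$
The symbol $R_p$ multiplies by $\chi_p(m')z_p^b$, and $X_2R_2$ is $R_2$ restricted to even $m$. This gives $O_p$ again.

**Odd $n=2k+1\ge3$.** Cohen's definition and the functional equation give
$$|H_k(q)|=2(k-1)!\,(2\pi)^{-k}q^{k-1/2}\prod_p\lambda_p(q).$$
Let $D$ be the discriminant of $\mathbb Q(\sqrt{(-1)^kq})$. The local factors are determined by three rules:

- $\lambda_p(q)=(1-\chi_D(p)p^{-k})^{-1}$ if $q/D$ is a $p$-adic unit;
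- $\lambda_2(q)=0$ if $\xi(q)=-1$;
- $\lambda_p(p^2q)=1+p^{1-2k}\lambda_p(q)$.

The last rule shows that $T_p$ replaces $\lambda_p$ by 1.

The form $Q_0=(-1)^kx_0^2+4\sum_{i=1}^kx_iy_i$ has densities $\alpha^0_p=(1-p^{-2k})\lambda_p$, doubled at $p=2$. The initial values follow by counting modulo $p$ or 8. The recursion follows by separating the vectors with all $x_i,y_i$ ($i\ge1$) divisible by $p$.

Now compare $M$ with $Q_0/\Delta_0$, at $q=\Delta_0m$. They agree at every $p\ge5$, and their spaces have the same rank and determinant. So at 2 and 3, their phases in (7) differ by a sign independent of $a$ and $j$. At 3 this sign is $\eta$, because $\tau(\Delta_0Q_0)=\bar t(-1)^{k+d}$. Their signatures differ by $4\lfloor k/2\rfloor$, so reciprocity makes the sign at 2 equal to $(-1)^{\lfloor k/2\rfloor}\eta$.

Compare the two series term by term, shifting $j$ by one when $p\mid\Delta_0$. The term $j=2$ of $\alpha_2^0$ is $\xi(q)$, and the other unmatched terms of $\alpha^0_p$ vanish. Also $\xi(q)=(-1)^m$ whenever $\varepsilon\ne0$. Hence
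$$\alpha_3-1=y(\alpha_3^0-1),\qquad\alpha_2-1-\varepsilon\xi=Y(\alpha_2^0-1-\delta\xi).$$
These are the operators $O_3$ and $O_2$.

**Proof of Proposition 4.** Insert these densities and Lemma 5 into (4). The remaining Euler products are $\prod_{j<k}\zeta(2j)$ in the real case and $\prod_{j<n}L(j,\chi_{-3}^j)$ in the complex case, with their factors at 2 and 3 removed. The functional equations give
$$\zeta(2j)\,\pi^{-2j-1/2}\,\Gamma(j)\Gamma(j+\tfrac12)=|\zeta(1-2j)|,$$
$$L(j,\chi_{-3}^j)\,(j-1)!\,(2\pi)^{-j}=\tfrac12|L(1-j,\chi_{-3}^j)|\cdot3^{(1/2-j)\bar j}.$$
Substitution gives the constants of §2.2. ∎

## 7. The poles

For $\nu>1$, apply inclusion–exclusion over the flats $N\supset N_0$, with coefficients $\mu(N_0,N)$. Since $2\kappa>5$, the two summands of $N_0$ lie in different summands of $N$. These are the poles. A pole of size $j$ contributes
$$\frac{|W(L_{\kappa-1})|}{|U(L_{j-1})|}\cdot\#\{\text{flats }L_{\kappa-1}\subset L_{j-1}\}\cdot\mu(L_{\kappa-1},L_{j-1}).$$
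This equals $u_j$, by the table in §4. Here $\mu(L_2,L_4)=7$, since eight flats lie between them. Exchanging the poles gives the factor $1/2$.

By (2), the vector now ranges over $M'=(\Lambda+N_0\otimes\mathbb R)\cap N^\perp$, or over its fixed part. Formula (4) still holds, with the densities of $M'$. Self-duality of $\Lambda$ gives
$$M'/M\cong(\bar N^\#\cap N_0\otimes\mathbb R)/N_0,$$
with the sign of $Q$ reversed.

A pole larger than $\kappa$ contributes nothing to this group, because the two discriminant groups have coprime orders. A pole equal to $\kappa$ contributes:

- for $\nu=2$, a group $\mathbb F_4$ whose nonzero classes have $Q\equiv\frac12$;
- for $\nu=3$, a group $\mathbb F_3$ whose nonzero classes have $Q\equiv\frac23$;
- for $\nu=5,6$, nothing.

For an exceptional type with both poles equal to $\kappa$, only the line orthogonal to the saturating line remains. Both its coordinates are nonzero.

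In the real case we take the $c$-fixed classes. For $\nu=2$ there are three nonzero ones, or one if the type is exceptional. They have $Q$ odd, since $F$ is even. For $\nu=3$ there are two, with $Q\equiv\frac13$. In the exceptional case these survive exactly when $s$ was lowered.

On each nonzero coset $x+M$, the form $Q$ is equidistributed on $Q(x)+\mathbb Z_p$, where $p=\nu$. To see this, choose $x'\in M^\#$ whose polar pairing with $x$ is not $p$-integral. Along any line in the direction $px'$, the function $Q$ has unit linear coefficient and quadratic coefficient divisible by $p$.

So each such coset adds density 1 on its residue class. In the real case with $p=2$, the same argument applies to $Q/2$, and each coset adds density 2 on the odd integers. Counting the cosets gives the multipliers $r$.

Finally, $Z_\lambda^{(p)}$ is (4) with $\alpha_p$ replaced by 1. For real $n=1$, the lattice $\langle3\rangle$ is simply enlarged to $\langle\frac13\rangle$. This proves both formulas of Theorem 1. The terms are collected in the Appendix. ∎

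## 8. Proof of Theorem 2

The empty complex type gives $B_m=J_{10}\sigma_9(m)+O(m^8)$. The empty real type splits according to the parity of $F$. By Lemma 3, the masses of reflections and of free involutions are respectively
$$\frac{697}{622080}\bigl(\sigma_4(m)-2\sigma_4(m/2)+32\sigma_4(m/4)\bigr)\qquad\text{and}\qquad\frac{82}{622080}\,\sigma_4(m/2),$$
up to $O(m^{7/2})$. Thus $a_m\asymp m^4$ and $B_m\asymp m^9$.

Let $T$ be achiral with a nontrivial rotation. Choose a reversing symmetry $\gamma$ of 2-power order, necessarily 2 or 4. If its order is 4, let $H=\langle\gamma^2\rangle$. If its order is 2, it normalizes some rotation subgroup $H$ of prime order, because $\operatorname{Aut}^+T$ either is cyclic of odd order or has an odd number of involutions.

In both cases $\gamma$ induces an involution of $T/H$. With $\nu=|H|$, the vector $\nu v_{T/H}$ is integral and determines $T$. It is counted by some real $Z_\lambda(\nu m)$ with $n\le6$. The stabilizers are finite subgroups of $GL_{20}(\mathbb Z)$, so their orders are bounded. There are therefore $O(m^2)$ such $T$.

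Every other achiral class has exactly one reversing symmetry, an involution, and contributes mass 1. Since $\sum_{m\le x}\sigma_4(m/j)\sim\zeta(5)x^5/(5j^5)$, the cumulative ratio of reflections to free involutions tends to $697\cdot31:82=527:2$. ∎

## Appendix. Collecting terms

This step is addition of the explicit rational numbers of §2. I record the subtotals. Write $X,X',R'$ for $X_2,X_3,R_3$.

**Real types, $\nu=1$.** Factor $Z_\lambda=A_2A_3\prod_{0<j<k}|\zeta(1-2j)|$, where
$$A_3=2\cdot3^{\binom{g+s}2+e}\,\frac{(9)_{k-1}}{(3)_g}\,O_3 .$$
Here $e=t(k-1)$ for even $n$, and $e=(n-2)\lfloor t/2\rfloor$ for odd $n$. The factor $A_2$ depends only on $n,d,\delta$, the parity of $t$ and the sign of $y$.

The table gives $\sum w_\lambda A_3$ without the weight of the blocks 3 and 33. That weight is $\frac12$ for $d=1$ and $\frac1{32}$ for $d=3$. For $d=2$ it is $\frac18$ with $\delta=1$ and $\frac1{48}$ with $\delta=0$.

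For even $n$, an entry $a,b$ means $a+bX'$ ($t$ even) or $a+bR'$ ($t$ odd). For odd $n$ it means $a+b[9]$ or $a+b[1/9]$, using $T_3=1-[1/9]$ on multiples of 3.

| $n,d$ | $t$ even, $y>0$ | $t$ even, $y<0$ | $t$ odd, $y>0$ | $t$ odd, $y<0$ |
|---|---|---|---|---|
| 10,0 | 183680, 0 | | | |
| 9,0 | −91840, 0 | | −1120, −90720 | |
| 8,0 | 22960, 0 | 7280, −30240 | 15120, 560 | −5040, 560/3 |
| 8,1 | 2240, 0 | | | |
| 7,0 | −1580, −20/3 | 3660, −20 | 100/3, −1620 | −140, 3780 |
| 7,1 | −1120, 0 | | −40, −1080 | |
| 6,0 | 1735/3, 240 | 1100/9, −440 | 180, −20/3 | −60, 20/3 |
| 6,1 | 280, 0 | 80, −360 | 180, 20 | −60, 20/3 |
| 6,2 | 80, 0 | | | |
| 5,0 | −217/2, 2/3 | 4/3, −2/9 | −79/12, −405/4 | 10/9, 0 |
| 5,1 | −26, −2/3 | 42, −2 | 1/3, −27 | −5, 45 |
| 5,2 | −40, 0 | | −4, −36 | |
| 4,0 | 889/72, 2/3 | 101/72, −173/12 | 109/24, 1189/648 | −13/8, 55/72 |
| 4,1 | 77/6, 5 | 11/9, −11/3 | 3, −2/3 | 1, 2/3 |
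| 4,2 | 10, 0 | 2, −12 | 6, 2 | −2, 2/3 |
| 4,3 | 8, 0 | | | |
| 3,0 | −133/96, −23/288 | 701/864, −701/2592 | −23/288, −133/96 | −701/2592, 701/864 |
| 3,1 | −15/4, 1/6 | 1/6, −1/18 | −31/48, −47/16 | −1/18, 1/6 |
| 3,2 | −3/2, −1/6 | 3/2, −1/2 | −1/6, −3/2 | −1/2, 3/2 |
| 3,3 | −4, 0 | | −1, −3 | |
| 2,0 | 144073/311040, 865/3888 | | 155/2592, −155/2592 | 155/2592, 155/2592 |
| 2,1 | 85/144, 0 | 0, −85/144 | 565/2592, 565/2592 | −7/288, 7/288 |
| 2,2 | 31/24, 1/3 | | 1/6, −1/6 | 1/6, 1/6 |

The types (b) add $X/64-X^2/256+X^3/32$. The types with $n=1$ add $-\frac{74233}{622080}(I_1+I_3)-\frac{23}{288}(I_2+I_6)$.

For example, the first entry of row 7,0 comes from the types $(2^+,2^+,2^+)$, $(22,2^-)$ and $(4^+)$:
$$-\tfrac1{48}\cdot174720+\tfrac1{24}\cdot80(730-2[9])-\tfrac16\cdot2240=-1580-\tfrac{20}3[9].$$
In that row $A_2=([4]-8\operatorname{sgn}y)/16$, the zeta product is $1/1440$, and $|H_3|=-H_3$. Its first two entries therefore give
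$$-\tfrac{13}{144}H_3(4m)-\tfrac{131}{72}H_3(m)+\tfrac1{864}H_3(36m)+\tfrac1{216}H_3(9m),$$
as in [K].

To match the notation of [K] for $n=3,5$, put $\tilde H_k(q)=\chi_8(q)H_k(q)+2^kH_k(q/4)$. The rules for $\lambda_2$ give $\frac12(1+\xi)T_2H_k=H_k-2^{-k}\tilde H_k$. They also show that the 36 projector terms of [K] sum to
$$-\tfrac38\bigl(\tilde H_1(m)+\tilde H_1(m/3)\bigr)+\tfrac1{24}\bigl(\tilde H_1(3m)+\tilde H_1(9m)\bigr).$$

**Real types, $\nu>1$.** The outer factors are included. The names $T_9,T_{27},N_3^+,N_6^+$ abbreviate the combinations defined in [K, Appendix A].

- For $\nu=2$, at $m/2$, the ranks $6,4,2$ give $\frac{3-10X}{144}$, then $-\frac18+\frac{R'}{24}+\frac{XR'}{18}$, then $\frac1{16}-\frac{7X}{144}+\frac{X^2}8+\frac{XX'}{36}$.
- For $\nu=3$, at $m$, rank 4 gives $(1-4X-4X^2)(1+R')/36$. Rank 3 gives $-T_9-T_{27}$, and rank 1 gives $(I_9-I_3-2I_1)/18$. Rank 2 gives
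$$\tfrac16\bigl(N_3^+(m)+N_3^+(m/3)+N_6^+(m)\bigr)-\tfrac1{18}\bigl(\mathbf 1_{m\equiv1\,(3)}+2X'+X'^2\bigr)(1-X+2X^2).$$
- For $\nu=5$, at $m/5$, the sum is $\frac25(1-X+2X^2-I_1-I_3)$.
- For $\nu=6$, the sum is $\frac13\sigma_0(m/12)$.

**Complex types.** The entries are functions of $m$. They include the outer factors and are to be multiplied by $J_n$.

| $n$ | $\nu=1$ | $\nu=2$ | $\nu=3$ |
|---|---|---|---|
| 10 | $1$ | | |
| 9 | $-(6561+R')/6$ | | |
| 8 | $\frac{2575}{72}-16X-\frac{243}2X'$ | | |
| 7 | $-\frac{11907}{16}+972X+(\frac{1645}{1296}+\frac43X)R'$ | | |
| 6 | $\frac{1283579}{155520}-\frac{389}{36}X-\frac{29}{16}X'+54XX'$ | $\frac{11}2+110X$ | |
| 5 | $-\frac{12771}{1280}+\frac{81}{16}X-(\frac{36619}{933120}+\frac{671}{1296}X)R'$ | $-\frac{81}2+\frac{675}2X+(\frac13-\frac{35}6X)R'$ | |
| 4 | $\frac{3218485-3265704X-3056076X'-21578400XX'}{33592320}$ | $\frac{197}{144}+\frac{35}{18}X-6X^2-(\frac32+\frac{57}4X)X'$ | $\frac13-7X'$ |
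| 3 | $\frac{-3037743+4645188X+(230065+1427652X)R'}{201553920}$ | $\frac{-1458+2106X-1944X^2+(68+298X+648X^2)R'}{2592}$ | $-\frac12+\frac{R'}{18}+[\frac13](3+\frac{R'}3)$ |
| 2 | $\frac{18750641-1960290X-8993040X'+72606240XX'}{48372940800}$ | $\frac{8899}{311040}-\frac{829X}{31104}+\frac{X^2}{32}+(-\frac{11}{1296}+\frac{79X}{2592}+\frac{X^2}{16})X'$ | $\frac{13}{216}-\frac X{12}-\frac{11X'}{72}+\frac{XX'}4+\frac{X'^2}6$ |
| 1 | $-\frac{44466569}{1306069401600}-\frac{12103}{201553920}[\frac12]$ | $-\frac{3689}{933120}-\frac{371}{186624}[\frac12]-\frac7{3456}[\frac14]$ | $-\frac7{486}-\frac1{72}[\frac12]-\frac1{324}[\frac13]$ |

The cases $\nu=5,6$ add $(\frac2{15}[\frac15]+\frac1{18}[\frac16])(\sigma_1-E_0[1,\chi_{-3}])$.

Multiplying out and adding gives the 181 and 45 coefficients of [K, Appendix A]. These include the coefficients $\frac1{18}$ of $\sigma_1(m/9)$ and $\frac1{48}$ of $\sigma_1(m/12)$, which Kat corrects from the printed version of [ES2].
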